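# Error Bounds for the Effective Hamiltonian of Isotropic Loop Quantum Cosmology with a Scalar Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamics of isotropic Loop Quantum Cosmology (LQC) is a difference equation, but most applications replace it by an effective Hamiltonian. When the scalar field has a potential it is no longer a global clock, and this replacement has been an assumption. We prove it for the spatially flat model with improved dynamics, any number of quantum scalar fields, a large class of potentials and a positive cosmological constant. Group averaging converges and gives a Hilbert space of exact solutions. On this space, Dirac observables obey the effective evolution, bounce included, with an error $O(N^{-2})$ in operator norm, where $N$ is the volume in lattice steps. The bound holds for every physical state, and its exponent is optimal. For states captured by a de Sitter attractor, the error does not grow with the number of e-folds. Conversely, every bouncing effective trajectory is followed by exact physical states.

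## I. Introduction

A quantum theory of gravity makes contact with cosmology through some approximate space-time description. In LQC this description is supplied by an effective Hamiltonian, in which the connection appears inside a sine function. The effective bounce and the evolution leading to inflation are computed from it. One therefore wants to know for which states, and with what accuracy, it represents the quantum theory.

Banerjee and Date [1] obtained this Hamiltonian in closed form by inserting a WKB ansatz into the difference equation. Their derivation treats the matter Hamiltonian as a number and excludes turning points. It also leaves open how well the WKB functions approximate exact solutions.

Later work settled much of this for a massless scalar field, which serves as a clock. That model has been evolved numerically [2], solved exactly [3], and shown to yield the effective equations on coherent states [4]. Rovelli and Wilson-Ewing [5] used the uncertainty relations to explain the accuracy of these equations for sharply peaked states of large volume. The extension to models whose quantum dynamics has not been tested is known as the effective dynamics conjecture [6].

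Inflation is the most important such model. For a field with a potential, the review [7] records a preliminary numerical study and a treatment with an additional clock field, while most of the work uses the effective equations. The recent unimodular treatment [8] also restricts itself to them. We know of no earlier construction of the physical Hilbert space for such potentials without an added clock, and of no error bound.

Here we supply both. The starting observation is that the density operator decreases with volume, which is an operator form of the null energy condition. This gives an exact monotone quantity for the difference equation and then a positive commutator. No clock and no WKB ansatz are needed.

Section II describes the model. Section III constructs the physical Hilbert space (Theorem 1). Section IV derives the effective dynamics for all physical states (Theorem 2). Section V constructs states on a given trajectory (Theorem 3) and treats arbitrarily long expansion (Theorem 4). Section VI discusses the scope of the results.

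## II. Summary of the Framework

We keep the factor ordering of [1], but use the lattice uniform in volume introduced in [2]. The reason for this change is given in Remark (4) of Section IV. We work in the sector through zero volume, where the volume is $8\pi\gamma G\hbar\sqrt\Delta\,n$ with $n=1,2,\dots$ and $\Delta$ is the area gap. Densities are measured in units of $\rho_c=3/(8\pi G\gamma^2\Delta)$, and the fields $\phi\in\mathbb R^d$ in units of $(24\pi G)^{-1/2}$.

With the unimodular lapse [8, 9], the constraint on $\mathcal H=\ell^2(\mathbb N)\otimes L^2(\mathbb R^d)$ is

$$
(C\psi)_n=\tfrac14(\psi_{n+1}-2\psi_n+\psi_{n-1})+\rho_n\psi_n,\qquad \rho_n=\frac{P^2}{2n^2}+V(\phi), \tag{1}
$$

where $P=-i\nabla_\phi$ and $\psi_0=0$. The cosmological constant is included in $V$. We assume throughout:

**(V)** $V$ is smooth and $V\ge V_0$ for some $0<V_0<1$. For some $\varepsilon>0$, on the set $|V-1|\le\varepsilon$ we have $|\nabla V|\ge\varepsilon$, and each derivative of $V$ is bounded.

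If $V\to\infty$ at infinity, the second condition only says that $\rho_c$ is not a critical value of $V$. Quadratic and quartic potentials plus a positive constant satisfy (V). So does the Starobinsky potential plus a positive constant, with its plateau below $\rho_c$.

The operator $C$ is a bounded perturbation of $\rho=\bigoplus_n\rho_n$. It is therefore essentially self-adjoint on the space $\mathcal D$ of finite sequences of test functions.

Equation (1) contains no small parameter. To examine volumes $n\sim N$, put $h=1/N$ and $x=hn$. Let $e^{i\theta}$ represent the shift $\psi_n\mapsto\psi_{n+1}$, and let $\xi$ represent $hP$. The effective Hamiltonian is

$$
H=-s+k+V,\qquad s=\sin^2\frac\theta2,\qquad k=\frac{\xi^2}{2x^2}. \tag{2}
$$

Our bracket is $\{a,b\}=a_\theta b_x-a_xb_\theta+a_\xi\cdot b_\phi-a_\phi\cdot b_\xi$, and $\dot a=\{H,a\}$. Thus

$$
\dot x=-\tfrac12\sin\theta,\qquad \dot\theta=2k/x,\qquad \dot\phi=\xi/x^2,\qquad \dot\xi=-\nabla V. \tag{3}
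$$

On $H=0$ we have $\dot x^2=\rho(1-\rho)$ with $\rho=k+V$, which is the modified Friedmann equation. The angle $\theta\in(0,2\pi)$ never decreases. The universe contracts for $\theta<\pi$, bounces at $\theta=\pi$, and expands for $\theta>\pi$.

Below, $c$ denotes a constant independent of $h$ and of the state.

## III. Construction of the Physical Hilbert Space

### A. A monotone quantity

We first show that approximate solutions of the constraint cannot stay at bounded volume. Put $D_n=\psi_{n+1}-\psi_n$, so that (1) reads

$$
D_n-D_{n-1}+4\rho_n\psi_n=4(C\psi)_n .
$$

Take the real part of the inner product with $\rho_n^{-1}(D_n+D_{n-1})=\rho_n^{-1}(\psi_{n+1}-\psi_{n-1})$. The term $4\rho_n\psi_n$ gives $4\,\mathrm{Re}(\langle\psi_{n+1},\psi_n\rangle-\langle\psi_n,\psi_{n-1}\rangle)$, which telescopes. Summing over $n$ and using $\rho_n\ge V_0$, we get

$$
\langle\psi_1,\rho_1^{-1}\psi_1\rangle+\sum_{n\ge1}\langle D_n,(\rho_{n+1}^{-1}-\rho_n^{-1})D_n\rangle\le \frac8{V_0}\|\psi\|\,\|C\psi\| \tag{4}
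$$

for all $\psi$ in the domain of $C$. Since $\rho_{n+1}\le\rho_n$ and inversion reverses operator inequalities, every term on the left is non-negative. This is a discrete, operator-valued version of Sonin's monotone function [10]. Related quadratic forms for block Jacobi matrices appear in [11].

Call a sequence of unit vectors with $\|C\psi\|\to0$ a *null sequence*. We suppress its index. Along such a sequence $\|\rho\psi\|$ is bounded. By (4),

$$
\|\psi_1\|^2\le\|\rho_1^{-1/2}\psi_1\|\,\|\rho_1^{1/2}\psi_1\|\to0 .
$$

Suppose $\psi_{n-1}$ and $\psi_n$ tend to zero. Applying $\rho_n^{-1}$ to (1) gives $\rho_n^{-1}\psi_{n+1}\to0$. Since $\rho_n\le4\rho_{n+1}$, the same Schwarz inequality gives $\psi_{n+1}\to0$. Hence every component tends to zero, and

$$
\|n^{-1/2}\rho^{1/2}\psi\|^2\le\|\rho\psi\|\,\|n^{-1}\psi\|\to0 . \tag{5}
$$

We call a quadratic form *negligible* if it is bounded by a multiple of the left side of (5).

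### B. A positive commutator

Next we find a quantity which increases under the evolution generated by the constraint. Define a trigonometric polynomial $g$ by

$$
g(\pi)=0,\qquad g'(\theta)=1-c_m^{-1}\cos^{2m}(\theta/2),
$$

where $c_m\ge1/(2m+1)$ is the mean of $\cos^{2m}(\theta/2)$. Choose $m$ so large that $g'\ge\frac12$ on the arc $s\ge V_0/2$. On this arc $|g|\ge|\theta-\pi|/2\ge|\cos(\theta/2)|$, so

$$
-\tfrac12g\sin\theta\ge\sqrt{V_0/2}\,(1-s).
$$

Let $\zeta(V)\in[0,1]$ be smooth, supported in $|V-1|\le\varepsilon$, and equal to 1 for $|V-1|\le\varepsilon/2$. The vector field $X=\zeta(V)\nabla V$ is bounded together with its derivatives. Choose $\lambda>0$ with $\lambda\sup\|\nabla X\|\le\frac14$, and set

$$
\alpha=xg(\theta)-\lambda X\cdot\xi,\qquad A=\tfrac12(n\hat g+\hat gn)-\tfrac\lambda2(X\cdot P+P\cdot X). \tag{6}
$$

Here $\hat g$ is the corresponding combination of shifts, compressed to $n\ge1$. The second term follows the conjugate operator used by Herbst for potentials homogeneous of degree zero [12].

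Classically,

$$
\dot\alpha=-\tfrac12g\sin\theta+2g'k+\lambda\zeta|\nabla V|^2-\lambda x^{-2}\,\xi\cdot(\nabla X)\xi .
$$

On the arc $s\ge V_0/2$ this gives

$$
\dot\alpha\ge\kappa_1\,[(1-s)+k+\zeta(V)],\qquad \kappa_1=\min\big(\sqrt{V_0/2},\tfrac12,\lambda\varepsilon^2\big). \tag{7}
$$

If $|H|<\min(V_0/2,\varepsilon/4)$, then $\theta$ lies on this arc and $(1-s)+k=1-V+H\ge0$. Either $\zeta=1$, or this last quantity is at least $\varepsilon/4$. So $\dot\alpha$ has a positive lower bound near the constraint surface.

We now turn to the operator $A$ and first check its regularity. Its two terms act on different tensor factors. The first is a band matrix with entries $O(n)$, so it is essentially self-adjoint and its unitary group preserves the spaces weighted by powers of $n$. The second generates the complete flow of $X$, which has bounded derivatives at finite times and changes $V$ by at most $2\varepsilon$. Hence $e^{i\tau A}$ preserves the form domain of $C$.

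Commutation with the first term does not raise the order in $n$ of a band matrix whose entries are rational in $n$ for large $n$. Also $(X\cdot\nabla)^jV$ is bounded for $j\ge1$. Each iterated commutator $\mathrm{ad}_A^jC$ is therefore a bounded operator plus finitely many products of two factors: a band matrix of order $n^{-2}$, and a differential operator of order at most two with bounded smooth coefficients. These are bounded forms on the form domain. It follows by the standard resolvent argument [13] that $\mathrm{ad}_A^jf(C)$ is bounded for all $j$ and all $f\in C_c^\infty(\mathbb R)$.

Consider a null sequence. Let $\mu$ and $\nu$ be the distributions in $\theta$ of $\psi$ and $2^{-1/2}n^{-1}P\psi$, obtained by extending by zero to $n\le0$ and taking Fourier series. Their masses are $1$ and $\langle k\rangle$, where $k$ now denotes $P^2/2n^2$. Direct computation gives, up to a negligible form,

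$$
\langle i[C,A]\rangle=\int(-\tfrac12g\sin\theta)\,d\mu+\int2g'\,d\nu+\lambda\langle\zeta|\nabla V|^2\rangle-\lambda\langle n^{-1}P\psi,(\nabla X)\,n^{-1}P\psi\rangle . \tag{8}
$$

Pass to a subsequence along which $\mu$ and $\nu$ converge weakly. For a trigonometric polynomial $r$, the form $\hat r^*[\hat r,C]$ is negligible. In the limit,

$$
0=\lim\langle\hat r\psi,C\hat r\psi\rangle\ge\int|r|^2\,[(V_0-s)\,d\mu+d\nu].
$$

By density, $0\le\nu\le(s-V_0)\mu$. Both limit measures are thus supported in $s\ge V_0$, and the estimates leading to (7) apply to (8):

$$
\liminf\langle i[C,A]\rangle\ge\kappa_1\liminf\langle(1-\hat s)+k+\zeta(V)\rangle .
$$

The right side cannot vanish. If it did, all three non-negative terms would tend to zero along a subsequence. Choose a bounded smooth $\chi(V)$ with $\chi(V)(V-1)\ge0$ and $\chi=\mathrm{sgn}(V-1)$ for $|V-1|\ge\varepsilon/2$. Its gradient in $\phi$ is bounded. Insert $C=(1-\hat s)+k+(V-1)$ into $\langle\chi\psi,C\psi\rangle\to0$. The first two contributions tend to zero by the Schwarz inequality, so $\langle\chi(V)(V-1)\rangle\to0$. This contradicts the pointwise bound $\chi(V)(V-1)+\zeta(V)\ge\min(\varepsilon/2,1)$.

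Let $E_\delta$ be the spectral projection of $C$ on $(-\delta,\delta)$. We conclude that, for some $\delta,\kappa>0$,

$$
E_\delta\,i[C,A]\,E_\delta\ge\kappa E_\delta . \tag{9}
$$

Otherwise there would be unit vectors in the range of $E_{1/j}$ with $\langle i[C,A]\rangle<1/j$, and these would form a null sequence. Inequality (9) is a strict Mourre estimate [14]. We take $\delta<\min(V_0/2,\varepsilon/4)$.

### C. Group averaging

We use the following theorem of Hunziker, Sigal and Soffer [15, Theorem 1.1]. Suppose (9) holds and all the commutators $\mathrm{ad}_A^jf(C)$ are bounded. Then for $f\in C_c^\infty(-\delta,\delta)$, $0<\vartheta<\kappa$ and every $m$,

$$
\big\|\mathbf 1(A\le a_0+\vartheta\tau)\,e^{-i\tau C}f(C)\,\mathbf 1(A\ge a_0)\big\|\le c_m\tau^{-m}\qquad(\tau>0), \tag{10}
$$

uniformly in $a_0\in\mathbb R$. Fix such a $\vartheta$, and a real $f$ equal to 1 near zero.

For $\ell\ge1$ put $W_{\ell,a_0}=1+(A-a_0)^2/\ell^2$. For $\tau\ge\ell$, insert the projection on $|A-a_0|<\vartheta\tau/2$ on both sides of the propagator. The resulting term is controlled by (10). The complementary projections, multiplied by $W_{\ell,a_0}^{-1}$, have norm at most $c(\ell/\tau)^2$. Taking adjoints for negative $\tau$, we obtain

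$$
\big\|W_{\ell,a_0}^{-1}\,e^{-i\tau C}f(C)\,W_{\ell,a_0}^{-1}\big\|\le c\,(1+|\tau|/\ell)^{-2}. \tag{11}
$$

For $\psi,\psi'\in D(A^2)$ the group average [16]

$$
\langle J\psi,J\psi'\rangle_{\rm phys}=\frac1{2\pi}\int d\tau\,\langle\psi,e^{-i\tau C}f(C)\psi'\rangle \tag{12}
$$

therefore converges absolutely. By Fourier inversion, the spectral measures of these vectors have continuous densities near zero, and (12) is the density at zero. It is thus positive semidefinite and independent of $f$.

Let $\mathcal H_{\rm phys}$ be the completion of $D(A^2)$ modulo null vectors, and $J$ the natural map into it. Then $JC=0$ on $\mathcal D$. The adjoint $J^*$ is injective and realizes each physical state as a distributional solution of (1). These solutions are smooth in $\phi$ by elliptic regularity. Integrating (11) completes the proof of the first result.

**Theorem 1.** *Under (V), the spectrum of $C$ near zero is purely absolutely continuous. Group averaging converges on $D(A^2)$ and defines a Hilbert space $\mathcal H_{\rm phys}$ of exact solutions of (1). Uniformly in $\ell\ge1$ and $a_0$,*

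$$
\|JW_{\ell,a_0}^{-1}\|^2\le c\,\ell . \tag{13}
$$

## IV. Derivation of the Effective Dynamics

### A. Observables

Let $\Omega$ be the set of points with $|H|<\delta$ whose trajectory is expanding at some time. It is open and invariant, and it omits only the trajectories which contract forever. On $\Omega$ the flow exists for all positive times, because $x$ eventually increases and $\xi/x$ is bounded.

By (7), $\alpha$ increases to infinity along each trajectory. The trajectories through any compact set therefore cross $\alpha=M$ once and transversally when $M$ is large. Hence the trajectories in $\Omega$ with $H=0$ form a symplectic manifold $\Gamma$ of dimension $2d$.

For $a\in C_c^\infty(\Omega)$, the integral along trajectories, $\bar a=\int a\,dt$, is a function in $C_c^\infty(\Gamma)$. We call $a$ a *reading* of $\bar a$. Every $F\in C_c^\infty(\Gamma)$ has a reading: multiply $F$ by $\dot\alpha$ times a unit bump function of $\alpha$ near $M$, and extend off $H=0$. This reading is non-negative if $F$ is. Two readings of the same $F$ may be supported on opposite sides of the bounce. Their equivalence is the content of the effective dynamics.

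Write $a=\sum_ja_j(x,\phi,\xi)e^{ij\theta}$ and define

$$
(\hat a\psi)_n=\sum_ja_j^{\rm W}\big(h(n+j/2),\phi,hP\big)\,\psi_{n+j},
$$

where W denotes Weyl ordering in $\phi$. We insert cutoffs in $(x,\phi)$ on both sides, equal to 1 near the support of $a$ and supported in $x>0$. Their choice matters only at order $h^\infty$.

The ordinary Weyl operator of $a$ on $L^2(\mathbb R^{1+d})$ is a direct integral of such operators over the translates of the lattice, and the fibres depend continuously on the translation. Its norm bounds, lower bounds and composition formulae [17] therefore hold on our lattice. Locally, $C$ and $hA$ have Weyl symbols $H$ and $\alpha$. In particular,

$$
\hat a\hat b=\widehat{ab}+\tfrac h{2i}\widehat{\{a,b\}}+O(h^2),\qquad
\tfrac ih[C,\hat a]=\widehat{\{H,a\}}+O(h^2),\qquad
\tfrac12(C\hat a+\hat aC)=\widehat{Ha}+O(h^2). \tag{14}
$$

The remainders are localized in $(x,\phi)$ and rapidly decreasing in $\xi$. They keep their order when multiplied on either side by $W=1+h^2A^2$.

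Put $B=\sqrt{2\pi h}\,J$ and $U(t)=e^{-itC/h}$. Theorem 1 gives

$$
\|BW^{-1}\|\le c,\qquad BC=0,\qquad B^*B=\int dt\,U(t)f(C). \tag{15}
$$

The Dirac observable associated with $a$ is

$$
\mathcal O(a)=B\hat aB^* .
$$

This is the usual average $\int dt\,U(-t)\hat aU(t)$ acting on physical states [16]. By (15), $\|\mathcal O(a)\|\le c$. Moreover, if $R$ is a remainder in (14), then both $BRB^*$ and $RB^*$ are $O(h^2)$.

### B. Transport

For $t\ge0$, let $a_t$ be the function $a$ carried forward along the flow for time $t$, so that $\partial_ta_t=-\{H,a_t\}$. Put $a^-=\int_0^\infty a_t\,dt$. Then $\{H,a^-\}=a$. The function $a^-$ vanishes on the early part of each trajectory and equals $\bar a$ on the late part.

Suppose $\bar a=0$. The restriction of $a^-$ to $H=0$ then has compact support, so it extends to some $w\in C_c^\infty(\Omega)$. The function $a-\{H,w\}$ vanishes on $H=0$. Since $dH\ne0$ there by (7), it equals $Hr$ with $r\in C_c^\infty(\Omega)$. By (14),

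$$
\hat a=\tfrac ih[C,\hat w]+\tfrac12(C\hat r+\hat rC)+O(h^2). \tag{16}
$$

The first two terms vanish between $B$ and $B^*$. Hence $\mathcal O(a)=O(h^2)$.

### C. Products and positivity

We have

$$
\mathcal O(a)\mathcal O(b)=\int dt\;B\hat a\,U(t)f(C)\,\hat bB^* . \tag{17}
$$

We first show that long times do not contribute. Choose $M>M'>\sup|\alpha|$, the supremum being over the supports of $a$ and $b$, and let $\Pi_M=\mathbf 1(|hA|\ge M)$. Dividing symbols by $\alpha-z$ order by order gives, for any $m$,

$$
hA\,W\hat bW=(hA-z)\hat q_z+O(h^m)\qquad(|z|=M').
$$

Here $q_z$ is holomorphic for $|z|\ge M'$ and vanishes at infinity. Multiply by $\Pi_M(hA-z)^{-1}$ and integrate around the circle against $dz/(2\pi iz)$. The term with $q_z$ drops out, leaving $\Pi_MW\hat bW=O(h^m)$. The same holds for $a$.

For $|t|\ge T\ge2M/\vartheta$, insert $1-\Pi_{\vartheta|t|/2}$ on both sides of $U(t)f(C)$ in (17). By (10), this term is $O(h^3|t|^{-3})$. The terms containing $\Pi_{\vartheta|t|/2}$ are $O(h^mt^{-2})$ by the bound just proved. So the times $|t|\ge T$ contribute $O(h^3)$.

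For $0\le t'\le t\le T$, the relation $CB^*=0$ gives

$$
\frac d{dt'}\,U(t-t')\hat b_{t'}B^*=U(t-t')\Big(\tfrac ih[C,\hat b_{t'}]-\widehat{\{H,b_{t'}\}}\Big)B^*=O(h^2).
$$

Also, $1-f(C)$ is a bounded operator times $C^2$, and $C^2\hat b_tB^*=[C,[C,\hat b_t]]B^*=O(h^2)$. Together these give

$$
U(t)f(C)\,\hat bB^*=\hat b_tB^*+O(h^2). \tag{18}
$$

Use (18) in (17) for $t>0$, and its adjoint, applied to $a$, for $t<0$. For $T$ large enough, (14) then gives

$$
\mathcal O(a)\mathcal O(b)=\mathcal O\Big(ab^-+a^-b+\tfrac h{2i}\big(\{a,b^-\}+\{a^-,b\}\big)\Big)+O(h^2).
$$

By the Leibniz and Jacobi identities, the symbol on the right is the time derivative of $a^-b^-+\frac h{2i}\{a^-,b^-\}$. Its integral along a trajectory is therefore $\bar a\bar b+\frac h{2i}\{\bar a,\bar b\}$.

Finally, suppose $\bar a\ge0$. By Section IV B we may take $a\ge0$. The Fefferman–Phong inequality [18] states that a non-negative symbol with bounded derivatives has Weyl operator at least $-ch^2$. Choose a real $e\in C_c^\infty(\Omega)$ equal to 1 near the support of $a$. Then

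$$
\hat a=\hat e\hat a\hat e+O(h^\infty)\ge-ch^2\hat e^2+O(h^\infty),
$$

so $\mathcal O(a)\ge-ch^2$. If $0\le\bar a\le1$, apply this to a reading of $\bar a-\bar a^2$. The product formula gives $\mathcal O(a)-\mathcal O(a)^2\ge-ch^2$, and hence $\mathcal O(a)\le1+ch^2$. We have proved the main result.

**Theorem 2.** *Assume (V). As $h=1/N\to0$, the following hold in the operator norm of $\mathcal H_{\rm phys}$.*

*(i) If $\bar a=\bar b$, then $\|\mathcal O(a)-\mathcal O(b)\|\le ch^2$. Thus $Q(\bar a):=\mathcal O(a)$ is well defined up to $O(h^2)$.*

*(ii) For $F,F'\in C_c^\infty(\Gamma)$,*

$$
Q(F)Q(F')=Q(FF')+\tfrac h{2i}Q(\{F,F'\})+O(h^2).
$$

*(iii) If $F\ge0$, then $Q(F)\ge-ch^2$. If also $F\le1$, then $Q(F)\le1+ch^2$.*

*The constants are uniform over symbols with a common compact support and uniformly bounded derivatives.*

We add four remarks.

(1) Part (i) says that a measurement after the bounce can be predicted from one before it by solving (3). The state may be widely spread, squeezed, or a superposition of very different universes. Parts (ii) and (iii) identify $\Gamma$ as the classical limit of the physical theory.

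(2) The exponent in (i) is optimal. Take $a=H^3r$, so that $\bar a=0$. Expand the symmetrized product of $C$ and $\widehat{H^2r}$ to the next order. It vanishes between $B$ and $B^*$, and this gives

$$
\mathcal O(H^3r)=\tfrac{h^2}4\,\mathcal O\big(r\,H''(\dot z,\dot z)\big)+O(h^4),
$$

where $H''$ is the Hessian and $\dot z$ is the vector field (3). At a bounce,

$$
H''(\dot z,\dot z)=\tfrac12\dot\theta^2+|\nabla V|^2/x^2+V''(\dot\phi,\dot\phi),
$$

which is positive for convex $V$. Take $r\ge0$ to be a bump near that point. Theorem 3 below then shows that $\|\mathcal O(H^3r)\|\ge c'h^2$ with $c'>0$.

(3) The expansions (14) are local, so they also apply to the original equation of [1], flat or closed. In the notation of that paper, take $A(p)\psi(p)$ as the unknown, $h=\hbar$ and $\theta=\epsilon K$, with $\epsilon$ fixed. For $p>0$, the Weyl symbol $H$ is then $\kappa\epsilon^2/(6\sqrt p)$ times the effective Hamiltonian found there, up to $O(\hbar^2)$. For compactly supported $w$ and $r$, every exact solution $\Psi$ therefore satisfies

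$$
\big\langle\Psi,\big(\widehat{\{H,w\}}+\widehat{Hr}\big)\Psi\big\rangle=O(\hbar^2)\,\|\Psi\|^2_{\rm loc},
$$

where the norm is taken over a bounded region of $(p,\phi)$. This needs neither slow variation nor the restriction $\epsilon K<\pi/2$.

(4) Theorem 1, by contrast, fails on the lattice of [1]. If $V\ge V_0>0$ and $V\to\infty$, the matter blocks of that operator have compact resolvents, with lower bounds growing like $p$. The operator then has discrete spectrum, and group averaging yields at most a finite-dimensional space. This is the quantum counterpart of the recollapse found in [1].

## V. Physical Solutions

### A. States on a given trajectory

Let $\gamma_0\in\Gamma$ be a trajectory which bounces, and let $z=(x_0,\theta_0,\phi_0,\xi_0)$ be a point on it. Following the strategy of [19], we group average a kinematical coherent state. Let $v$ be the normalized restriction to the lattice of

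$$
\exp\Big\{\tfrac ih(\theta_0x+\xi_0\cdot\phi)-\tfrac1{2h}\big[(x-x_0)^2+|\phi-\phi_0|^2\big]\Big\},
$$

smoothly cut off outside a neighbourhood of $(x_0,\phi_0)$.

Rescale $x-x_0$ and $\phi-\phi_0$ by $\sqrt h$. Lattice sums become Riemann sums of mesh $\sqrt h$, and Taylor expansion of symbols at $z$ gives three facts.

- A product of $j$ operators whose symbols vanish at $z$ maps $v$ to a vector of norm $O(h^{j/2})$.
- If $e=1$ near $z$, then $W(\hat ev-v)=O(h^\infty)$.
- The moments of $C/\sqrt h$ in $v$ converge to those of a centred normal distribution of variance $\Sigma^2=\frac12|dH(z)|^2>0$.

Put $W'=W_{\ell,a_0}$ with $\ell=h^{-1/2}$ and $a_0=\alpha(z)/h$. By the first fact, $\|W'v\|\le c$. The bound (11) then justifies dominated convergence in (12):

$$
\sqrt h\,\|Jv\|^2=\frac1{2\pi}\int d\tau\,\langle v,e^{-i\tau C/\sqrt h}f(C)v\rangle\longrightarrow(2\pi\Sigma^2)^{-1/2}. \tag{19}
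$$

In particular, $\Psi_h=Jv/\|Jv\|$ is a well-defined physical state for small $h$.

First let $F$ be supported on bouncing trajectories. These form an open set on which the flow exists in both time directions. Choose a reading $b$ supported in this set, so that (18) holds for both signs of $t$. As in Section IV C,

$$
\mathcal O(b)B\hat e=B\hat\beta\hat e+O(h^2),\qquad \beta=\int_{-T}^Tb_t\,dt,\qquad \beta(z)=F(\gamma_0).
$$

The first fact and (13) give

$$
\|B(\hat\beta-\beta(z))v\|\le ch^{1/4}\|W'(\hat\beta-\beta(z))v\|\le ch^{3/4}.
$$

By (19), $\|Bv\|$ is of exact order $h^{1/4}$. Hence

$$
\|(Q(F)-F(\gamma_0))\Psi_h\|\le c\sqrt h . \tag{20}
$$

For general $F$, choose a real $\chi\in C_c^\infty(\Gamma)$ supported on bouncing trajectories and equal to 1 near $\gamma_0$. Then

$$
Q(F)\Psi_h=Q(F)Q(\chi)\Psi_h+O(\sqrt h)=Q(F\chi)\Psi_h+O(\sqrt h),
$$

so (20) holds again.

Expectation values are more accurate. Choose real $y_i\in C_c^\infty(\Gamma)$ which are local coordinates centred at $\gamma_0$. Let $\gamma_h$ be the trajectory with coordinates $\langle Q(y_i)\rangle=O(\sqrt h)$. By Taylor's formula,

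$$
F=F(\gamma_0)(2\chi-\chi^2)+\sum_i\partial_iF(\gamma_0)\,y_i+\sum_jF_jF_j',
$$

where the last sum is finite and $F_j,F_j'\in C_c^\infty(\Gamma)$ vanish at $\gamma_0$. By (20) and Theorem 2(ii), $\langle Q(F_jF_j')\rangle=O(h)$. Likewise,

$$
\langle Q(2\chi-\chi^2)\rangle=1-\|(1-Q(\chi))\Psi_h\|^2+O(h^2)=1+O(h).
$$

Thus $\langle Q(F)\rangle=F(\gamma_h)+O(h)$, and we have the following.

**Theorem 3.** *For every bouncing effective trajectory $\gamma_0$ there are normalized physical states $\Psi_h$ and effective trajectories $\gamma_h=\gamma_0+O(\sqrt h)$ such that, for all $F\in C_c^\infty(\Gamma)$,*

$$
\|(Q(F)-F(\gamma_0))\Psi_h\|=O(\sqrt h),\qquad \langle\Psi_h,Q(F)\Psi_h\rangle=F(\gamma_h)+O(h).
$$

### B. Inflation and late times

The constants in Theorem 2 depend on the supports of the readings. Since inflation increases the volume enormously, we now remove this dependence for evolution towards an attractor.

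Put $u=\xi/x$ and $\rho=u^2/2+V$, and let $\mathcal E=\{(\phi,u):\rho<1\}$. On the expanding branch, with $\sigma=\ln x$, equations (3) become

$$
\frac{d\phi}{d\sigma}=\frac u{\sqrt{\rho(1-\rho)}},\qquad \frac{du}{d\sigma}=-u-\frac{\nabla V}{\sqrt{\rho(1-\rho)}} .
$$

Call this forward flow $S_\sigma$. It satisfies $d\rho/d\sigma=-u^2$.

At a non-degenerate minimum of $V$ with $V<1$, the linearized system is a damped oscillator. This de Sitter point is therefore exponentially attracting. Let $\mathcal B$ be its basin. On compact subsets of $\mathcal B$, each derivative of $S_\sigma$ is bounded uniformly in $\sigma\ge0$, because the variational equations are eventually contracting.

Fix $\chi\in C_c^\infty(\mathcal B)$ with $0\le\chi\le1$, non-decreasing along the flow. For $V=V_0+m^2\phi^2/2$ the basin is all of $\mathcal E$, and $\chi$ can be a non-increasing function of $\rho$ vanishing near $\rho=1$. In general, one multiplies such a function by a cutoff in the time needed to enter a small Lyapunov ellipsoid around the attractor.

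Fix also a smooth $\omega\ge0$, supported in $(1,2)$, with unit integral. For $G\in C_c^\infty(\mathcal E)$, take the symbol $\omega(x)\,\dot x\,G(\phi,u)$ on the expanding branch, cut off near $H=0$. Let $G[N]$ be its Dirac observable at $h=1/N$. This is the value of $G$ when the expanding universe has volume $Nx$, averaged over $x$ with weight $\omega$.

The observable $G[e^\sigma N]$ can also be written at $h=1/N$, by rescaling $x$ and $\xi$ in its symbol. Its integral along a trajectory is then the average of $G$ at the volumes $e^\sigma Nx$. If $G\ge0$, $G'\le G\circ S_\sigma$ and $0\le\sigma\le1$, this integral is at least that of the symbol of $G'[N]$. Theorem 2(iii) gives

$$
G[e^\sigma N]\ge G'[N]-cN^{-2}. \tag{21}
$$

Now let $\sigma\ge0$ be arbitrary and $0\le G\le1$. Put

$$
\sigma_j=\min(j,\sigma),\qquad G_j=\chi\cdot(G\circ S_{\sigma-\sigma_j}),\qquad 0\le j\le\lceil\sigma\rceil .
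$$

These functions have a common compact support and uniformly bounded derivatives. Since $\chi$ is non-decreasing along the flow, $G_j\le G_{j+1}\circ S_{\sigma_{j+1}-\sigma_j}$. The last of them is $\chi G\le G$.

Apply (21) at each of the volumes $e^{\sigma_j}N$. The errors $ce^{-2\sigma_j}N^{-2}$ have a sum bounded independently of $\sigma$, so

$$
G[e^\sigma N]\ge(\chi\cdot G\circ S_\sigma)[N]-cN^{-2}.
$$

For the opposite bound, choose $\chi_1\in C_c^\infty(\mathcal E)$ with $0\le\chi_1\le1$, equal to 1 on the supports of $G$ and $\chi$. Apply the last inequality to $\chi_1-G$. The support of $\chi$ is forward invariant, so $\chi\cdot\chi_1\circ S_\sigma=\chi$. Also $\chi_1[e^\sigma N]\le1+cN^{-2}$ by Theorem 2(iii). This proves the last result.

**Theorem 4.** *Let $G\in C_c^\infty(\mathcal E)$ with $0\le G\le1$. There is a constant $c$, independent of $\sigma\ge0$ and of large $N$, such that on $\mathcal H_{\rm phys}$*

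$$
-\frac c{N^2}\;\le\;G[e^\sigma N]-(\chi\cdot G\circ S_\sigma)[N]\;\le\;1-\chi[N]+\frac c{N^2}.
$$

The term $1-\chi[N]$ is the probability that the universe has not yet entered the chosen part of the basin at volume $N$. It allows, for instance, for components of the state which bounce at a larger volume. Apart from this term, the effective equations predict every later expectation value to order $N^{-2}$, for any number of e-folds.

## VI. Discussion and Summary

The argument has three steps. The decrease of $\rho_n$ with volume gives the inequality (4), which controls the small-volume region exactly. Together with the increasing quantity $\alpha$, it gives the Mourre estimate, and hence the physical inner product and the bound (13). That bound turns the local identity (16) into an estimate in the physical norm. The bounce needs no separate treatment, since the flow in phase space is regular there.

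The commutator method, the propagation estimate and the Weyl calculus are established tools. The new results are the Mourre estimate for the loop constraint with a potential and Theorems 1–4 which follow from it.

Their scope is limited in several ways.

- The theorems concern the flat model with the ordering and lapse of (1). Group averaging can depend on the lapse [20], and we do not claim equivalence with other choices.
- The vacuum energy may be arbitrarily small, but it must be positive. At $V_0=0$ the constraint lies at a spectral threshold, which we have not treated.
- The constants depend on the potential and the observables, and we have not evaluated them.
- The observables are bounded and smooth. No claim is made about the unbounded volume operator, whose expectation values raise separate difficulties [21].

Within these limits, the question left open in [1] has a quantitative answer for the flat model with improved dynamics. The effective Hamiltonian governs all physical states, with fully quantum matter and through the bounce. Its error is of order the inverse square of the volume in lattice units.
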